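# Hexagons with three ferns removed: a short self-contained proof of the product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai enumerated the lozenge tilings of eight families of hexagons with three ferns removed. The shortest previous route to these product formulas reduces them, by shuffling, to the theorem of Ciucu, Eisenkölbl, Krattenthaler and Zare on cored hexagons, which then contains all the difficulty. We give a direct proof that does not use that theorem and includes it as a special case. We number the positions on the fern axis alternately to the right and left of the middle fern, which turns all eight counts into a single sum. Widening the hexagon only rescales the rows and columns of a determinant for this sum, and at minimal width the sum has one term. No determinant other than Vandermonde's is evaluated.

## 1. Previous work and what is new

Write $\mathrm M(R)$ for the number of lozenge tilings of a region $R$ of the triangular lattice. A *fern* is a chain of triangles of alternating orientations along a lattice line.

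Ciucu, Eisenkölbl, Krattenthaler and Zare [4] found a product formula for the *cored hexagon* $C_{x,y,z}(c)$, a hexagon with a central triangular hole of side $c$. Ciucu [3] replaced the triangle by a fern. Lai [9, Theorems 2.2–2.9] added two more ferns, attached to the boundary. For eight families of regions he showed that the number of tilings is $\mathrm M(C_{x,y,z}(c))$ times an explicit product. Together with [4], this gives a product formula. His proof is a simultaneous induction on eighteen recurrences obtained by Kuo condensation.

The simplest previous proof of the product formula that I know has two parts.

1. **Reduction to the cored hexagon.** This follows from the shuffling theorem of Lai and Rohatgi [10, §5]. Byun [1] and Fulmek [7] proved that theorem briefly, by cutting along the fern axis and applying the Gelfand–Tsetlin formula [6, 8]. See [2] for a recent use of the method. It determines only ratios of tiling numbers.

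2. **Enumeration for the cored hexagon.** The proof in [4] needs a lattice path determinant valid for even $c$, a polynomiality argument for odd $c$, and determinant evaluations by identification of factors in several parity cases. Rosengren's more general proof [11] uses Askey–Wilson polynomials and Selberg-type integrals. Condensation arguments, as in [3, 5], check a formula known in advance against quadratic recurrences for the different parity classes.

**The new contribution is to replace all of part 2 by Lemmas 3 and 4 below.** One is a Pascal-type recurrence, and the other is a single application of the Cauchy–Binet formula. Both rest on an alternating numbering of the axis, which treats all eight families and all parities of $x,y,z,c$ at once.

I keep the cut of Byun and Fulmek, equation (3) below, and claim no novelty for it. The tiling numbers are also known, although I have not seen them in the form (2).

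Section 3 contains the whole proof, and it assumes no result about tilings. Section 4 translates the result into Lai's eight statements, over his full range of parameters. The appendix, which is not needed for the proof, recovers the formula of [4] in its published form.

## 2. The theorem

Put $\mathrm H(n)=0!\,1!\cdots(n-1)!$. For a finite set $X\subset\mathbb R$ put
$$\Delta(X)=\prod_{\substack{\xi,\xi'\in X\\ \xi<\xi'}}(\xi'-\xi).$$
A run of $n$ consecutive points has $\Delta=\mathrm H(n)$.

Fix integers $c,x,z\ge0$ and $y\ge z$. On a horizontal lattice line $\ell$, choose a block $C$ of $c$ consecutive unit segments. Put the origin at its centre, which is a lattice point if $c=0$. Identify each unit segment with its midpoint.

Number the segments outside $C$ outwards, alternately right and left:
$$\cdots\ \ t_6\ \ t_4\ \ t_2\ \ \boxed{\ \ C\ \ }\ \ t_1\ \ t_3\ \ t_5\ \ \cdots,\qquad t_j=(-1)^{j-1}\Big(\frac{c-1}2+\Big\lceil \frac j2\Big\rceil\Big).$$
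Let $T_k=\{t_1,\dots,t_k\}$. In the interval $I=C\cup T_{x+y}$, call the positions in $T_{x+z}$ *free*. From left to right, $I$ consists of a block $A$, a free gap, $C$, a second free gap, and a block $B$. Their lengths $\alpha,p,c,q,\beta$ are given by
$$p=\Big\lfloor\frac{x+z}2\Big\rfloor,\quad q=\Big\lceil\frac{x+z}2\Big\rceil,\quad \alpha+p=\Big\lfloor\frac{x+y}2\Big\rfloor,\quad \beta+q=\Big\lceil\frac{x+y}2\Big\rceil. \tag{1}$$

Split $A\cup C\cup B$ arbitrarily into disjoint sets $U$ and $D$, of sizes $u$ and $d$. Take the hexagon with horizontal diagonal $I$ that has $u+z$ rows above $\ell$ and $d+z$ rows below. Its north and south sides have lengths $x+d$ and $x+u$. Remove the up-pointing unit triangles based on $U$ and the down-pointing unit triangles based on $D$. Call the resulting region $V(U,D)$.

Finally, define
$$[n]_+=[n]_-=n+c\quad(n\text{ odd}),\qquad\qquad [n]_+=n+2c,\quad [n]_-=n\quad(n\text{ even}).$$

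**Theorem 1.** *For all these data,*
$$\mathrm M(V(U,D))=\frac{\Delta(U)\,\Delta(D)}{\mathrm H(u+z)\,\mathrm H(d+z)}\cdot\frac{\mathrm H(c+z)}{\mathrm H(c)}\prod_{i=1}^{z}\prod_{j=i+1}^{y}|t_j-t_i|\cdot\prod_{i=1}^{x}\prod_{j=1}^{z}\frac{[y+i+j-1]_+}{[i+j-1]_-}. \tag{2}$$

For $c=0$, the last double product is MacMahon's formula for plane partitions in an $x\times y\times z$ box.

## 3. Proof of Theorem 1

### 3.1. Cutting along the axis

The first lemma is classical [6, 8]. We include its proof for completeness.

**Lemma 2.** *Take a lattice trapezoid with $n$ rows and its long base at the bottom. Remove the up-pointing unit triangles at a set $X$ of base positions. The number of tilings is $\Delta(X)/\mathrm H(n)$ if $|X|=n$, and $0$ otherwise.*

*Proof.* Each row has one more up-pointing than down-pointing triangle, so $|X|=n$ is necessary. We use induction on $n$, the case $n=0$ being trivial. Number the base positions $1,2,\dots$ and let $X=\{\xi_1<\dots<\xi_n\}$. In the bottom row, give the label $r$ to the down-pointing triangle between positions $r$ and $r+1$.

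Let $Y=\{\eta_1<\eta_2<\cdots\}$ label those down-pointing triangles that are matched into the next row. The rest of the bottom row can be tiled exactly when $X$ and $Y$ cut it into pieces of even length, and its tiling is then unique. This condition says
$$\xi_1\le\eta_1<\xi_2\le\eta_2<\dots\le\eta_{n-1}<\xi_n .$$
By Vandermonde's formula, $\Delta(X)/\mathrm H(n)=\det\big(\binom{\xi_i}{j-1}\big)_{i,j=1}^n$. Take differences of consecutive rows and expand along the first column. This gives
$$\frac{\Delta(X)}{\mathrm H(n)}=\det\Bigg(\sum_{\xi_i\le\eta<\xi_{i+1}}\binom{\eta}{j-1}\Bigg)_{i,j=1}^{n-1}=\sum_Y\frac{\Delta(Y)}{\mathrm H(n-1)},$$
which is the number of tilings by induction. ∎

For $0\le k\le l$ define
$$w_{k,l}(s)=\prod_{f\in C}|f-s|\prod_{j=k+1}^{l}|t_j-s|,\qquad Z_z(k,l)=\sum_{\substack{S\subseteq T_k\\ |S|=z}}\Delta(S)^2\prod_{s\in S}w_{k,l}(s).$$

In a tiling of $V(U,D)$, the lozenges crossing $\ell$ occupy a set $S$ of free positions. What remains is two trapezoids, with dents at $U\cup S$ and $D\cup S$. Lemma 2 gives $|S|=z$ and
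$$\mathrm M(V(U,D))=\sum_S\frac{\Delta(U\cup S)\,\Delta(D\cup S)}{\mathrm H(u+z)\,\mathrm H(d+z)}=\frac{\Delta(U)\,\Delta(D)}{\mathrm H(u+z)\,\mathrm H(d+z)}\;Z_z(x+z,\,x+y). \tag{3}$$
The second equality holds because $U\sqcup D=C\cup\{t_{x+z+1},\dots,t_{x+y}\}$.

It remains to compute $Z_z$. The point $t_r$ is the rightmost element of $T_r$ for odd $r$, and the leftmost for even $r$. Hence the linear polynomial $L_r(s)=(-1)^{r-1}(t_r-s)$ satisfies
$$L_r(s)=|t_r-s|\qquad\text{for all } s\in T_r. \tag{4}$$

### 3.2. One crossing lozenge

**Lemma 3.** *For $1\le k\le l$,*
$$Z_1(k+1,l+1)=\frac{[l+1]_+}{[k]_-}\,Z_1(k,l).$$

*Proof.* For $l\ge0$ put
$$\Phi(k,l)=\frac{[1]_+[2]_+\cdots[l]_+}{[1]_-[2]_-\cdots[k-1]_-}\quad(k\ge1),\qquad \Phi(0,l)=0 .$$
It suffices to show that $Z_1(k,l)=\mu_{l-k}\Phi(k,l)$ for some sequence $\mu_0,\mu_1,\dots$. Both sides vanish for $k=0$, so let $1\le k\le l$ and put $n=l-k$.

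Suppose first that $n>0$. The polynomial $L_l-(-1)^nL_k$ is constant, and its value at $t_k$ is $|t_l-t_k|$. Multiply it by $w_{k,l-1}(s)$ and sum over $s\in T_k$. By (4) and $L_k(t_k)=0$,
$$Z_1(k,l)-(-1)^nZ_1(k-1,l-1)=|t_l-t_k|\;Z_1(k,l-1). \tag{5}$$
Here $|t_l-t_k|$ equals $n/2$ for even $n$, and $(l+k+2c-1)/2$ for odd $n$.

If $n=0$, put $r=\lfloor (k-1)/2\rfloor$. Directly from the definitions,
$$Z_1(k,k)-Z_1(k-1,k-1)=\prod_{f\in C}|f-t_k|=\frac{(r+c)!}{r!}=c!\,\Phi(k,k-1). \tag{6}$$

On the other hand, for every $n\ge 0$,
$$\begin{aligned}\Phi(k,l)-(-1)^n\Phi(k-1,l-1)&=\big([l]_+-(-1)^n[k-1]_-\big)\,\Phi(k,l-1)\\[2pt]&=\begin{cases}(n+c+1)\,\Phi(k,l-1),& n\text{ even},\\ (l+k+2c-1)\,\Phi(k,l-1),& n\text{ odd}.\end{cases}\end{aligned} \tag{7}$$
So we choose
$$\mu_0=\frac{c!}{c+1},\qquad \mu_n=\frac{\mu_{n-1}}2\quad(n\text{ odd}),\qquad \mu_n=\frac{n\,\mu_{n-1}}{2(n+c+1)}\quad(n>0\text{ even}).$$
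Multiplying (7) by $\mu_n$ shows that $\mu_{l-k}\Phi(k,l)$ satisfies (5) and (6). By induction on $l$, it equals $Z_1(k,l)$. ∎

### 3.3. Any number of crossing lozenges

**Lemma 4.** *For $z\le k\le l$,*
$$Z_z(k+1,l+1)=Z_z(k,l)\prod_{j=1}^{z}\frac{[l+j]_+}{[k-z+j]_-}.$$

*Proof.* For $0\le i,j<z$ put
$$P_i=L_kL_{k-1}\cdots L_{k-i+1},\qquad Q_j=L_{l+1}L_{l+2}\cdots L_{l+j}.$$
These polynomials have degrees $i$ and $j$ and leading coefficients $\pm1$. So for a $z$-element set $S$, listed in increasing order, both $\det(P_i(s))_{i,\,s\in S}$ and $\det(Q_j(s))_{j,\,s\in S}$ equal $\pm\Delta(S)$, with signs independent of $S$.

The product $P_iQ_jw_{k,l}$ vanishes on $T_k\setminus T_{k-i}$. By (4), it equals $w_{k-i,\,l+j}$ on $T_{k-i}$. The Cauchy–Binet formula therefore gives
$$Z_z(k,l)=\Big|\det\Big(\sum_{s\in T_k}P_i(s)Q_j(s)w_{k,l}(s)\Big)_{i,j=0}^{z-1}\Big|=\Big|\det\big(Z_1(k-i,\,l+j)\big)_{i,j=0}^{z-1}\Big| .$$
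Now replace $(k,l)$ by $(k+1,l+1)$. By Lemma 3, row $i$ of the last matrix is divided by $[k-i]_-$, and column $j$ is multiplied by $[l+j+1]_+$. ∎

The device of choosing two bases so that each entry is the original sum with shifted parameters comes from the theory of orthogonal polynomials; see Wilson [12]. Sums with a factor $\Delta(S)^2$ also occur in [4, 11], and [11] applies Cauchy–Binet to them.

### 3.4. Conclusion

Applying Lemma 4 a total of $x$ times gives
$$Z_z(x+z,x+y)=Z_z(z,y)\prod_{i=1}^{x}\prod_{j=1}^{z}\frac{[y+i+j-1]_+}{[i+j-1]_-}.$$
The sum $Z_z(z,y)$ has the single term $S=T_z$. Since $C$ and $C\cup T_z$ are runs of consecutive points,
$$Z_z(z,y)=\frac{\Delta(C\cup T_z)}{\Delta(C)}\cdot\Delta(T_z)\prod_{i=1}^{z}\prod_{j=z+1}^{y}|t_j-t_i|=\frac{\mathrm H(c+z)}{\mathrm H(c)}\prod_{i=1}^{z}\prod_{j=i+1}^{y}|t_j-t_i| .$$
Substituting into (3) proves Theorem 1. ∎

**Example.** Let $c=1$ and $(x,y,z)=(1,3,2)$. The free positions $1,-1,2$ have weights $3,1,8$, so $Z_2(3,4)=4\cdot3+1\cdot24+9\cdot8=108$. The product formula gives $2\cdot6\cdot\frac{6\cdot 6}{2\cdot 2}=108$.

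## 4. Lai's eight theorems

This section identifies Lai's regions with regions $V(U,D)$ and rewrites the answer in his notation.

### 4.1. The regions

Let the left, middle and right ferns have side lengths $(a_1,\dots,a_m)$, $(c_1,\dots,c_r)$ and $(b_1,\dots,b_n)$, with sums $a,c,b$. The right fern is read from right to left. Zero entries are allowed, and as in [9] we take $m,r,n$ even. Write $o_a$ and $e_a$ for the sums of the $a_i$ with odd and even index $i\ge1$, and similarly for the other two ferns.

We write $y_0$ for Lai's parameter $y$, and put $h=y_0+\max(a,b)$. With $p,q$ as in (1), define $\lambda,g,g',\lambda'$ by the following table.

| Family | $x+z$ | $\lambda$ | $g$ | $g'$ | $\lambda'$ |
|---|---|---|---|---|---|
| $R^{\odot},\ Q^{\odot}$ | even | $h$ | $p$ | $q$ | $h$ |
| $R^{\leftarrow},\ Q^{\leftarrow}$ | odd | $h$ | $p$ | $q$ | $h$ |
| $R^{\nwarrow},\ Q^{\nwarrow}$ | even | $h$ | $p$ | $q$ | $h+1$ |
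| $R^{\swarrow}$ | odd | $h+1$ | $p$ | $q$ | $h$ |
| $Q^{\nearrow}$ | odd | $h$ | $q$ | $p$ | $h+1$ |

Put $a_0=\lambda-a$ and $b_0=\lambda'-b$. Lai's conditions on $y_0$, including the cases where $y_0=-1$ is allowed, say exactly that $a_0,b_0\ge0$.

Each region is a hexagon with the three ferns removed along $\ell$, determined as follows.

- The outer ferns touch the boundary. The gaps between the ferns are $g$ and $g'$, from left to right.
- The triangles $b_1$ and $c_1$ point up, and the east vertex lies $b_0$ rows below $\ell$.
- In an $R$-region, $a_1$ points down and the west vertex lies $a_0$ rows above $\ell$. In a $Q$-region, $a_1$ points up and the west vertex lies $a_0$ rows below $\ell$.
- The north side has length $x$ plus the total size of the down-pointing fern triangles. The south side has length $x$ plus the total size of the up-pointing ones.

(The running text of the arXiv version of [9] has a few misprints in these data, such as $e_c$ for $o_c$. The description above is that of its figures and formulas.)

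Put $y=z+\lambda+\lambda'$. In the first four rows of the table, $(\lambda'+g')-(\lambda+g)\in\{0,1\}$. Hence (1) gives $(\lambda,g,g',\lambda')=(\alpha,p,q,\beta)$. The last row is the mirror image of the fourth, so there $\alpha=h+1$ and $\beta=h$, and we use the mirror image of $V(U,D)$. Reflection changes neither $\mathrm M$ nor $\Delta$.

### 4.2. Forced lozenges

Two kinds of lozenges are forced in $V(U,D)$.

**(i)** Consider a run of $e$ adjacent dents of the same orientation. Each unit triangle between two of them must be matched away from $\ell$. This creates a run of $e-1$ dents in the next row, and so on. The run is therefore equivalent to a triangular hole of side $e$.

**(ii)** Suppose that the run lies at an end of $I$. On the other side of $\ell$, the $e$ unit triangles along it must be matched sideways, one after another, starting at the corner. The same then happens in each later row. So a parallelogram of width $e$ along the boundary is forced. Deleting it shortens the horizontal side that it meets by $e$. The apex of the triangle from (i) becomes the new west or east vertex.

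Now extend the outer ferns by triangles of sides $a_0$ and $b_0$, oriented oppositely to $a_1$ and $b_1$. Let $U$ and $D$ be the sets of base positions of all the up-pointing and all the down-pointing triangles. Apply (i) to every triangle, and (ii) to the two new ones. This turns $V(U,D)$ into exactly the region of §4.1, so **Theorem 1 counts the tilings of all eight families**.

Next apply the same rules to $U=A\cup C$ and $D=B$. The result is a hexagon with sides $x,\,y+c,\,z,\,x+c,\,y,\,z+c$, clockwise from the north, with an up-pointing hole of side $c$. The left vertex of the hole lies $z+\beta$ rows above the south side, at horizontal distance $p$ from the southwest side.

Compare this vertex with the centre of the hexagon with sides $x,y,z,x,y,z$ that shares the west corner. For that centre, the two numbers are $z+\frac{\alpha+\beta}2$ and $\frac{x+z}2$. In the first four rows of the table, the vertex therefore lies at the centre, or half a unit to its west, northwest or southwest, respectively. This is the definition of the cored hexagon in [9, §2.1]. Hence
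$$\mathrm M(V(A\cup C,B))=\mathrm M(C_{x,y,z}(c)). \tag{8}$$

### 4.3. The formulas

Write $s(X)=\Delta(X)/\mathrm H(|X|)$. By Lemma 2 and (i), Lai's semihexagon number $s(n_1,n_2,n_3,\dots)$ equals $s(X)$, where $X$ consists of a run of length $n_1$, then a gap of length $n_2$, then a run of length $n_3$, and so on.

**Corollary 5** (Lai [9, Theorems 2.2–2.9]). *Every region $\mathcal R$ in the eight families satisfies*
$$\begin{aligned}\mathrm M(\mathcal R)={}&\mathrm M(C_{x,y,z}(c))\;s(U)\,s(D)\;\frac{\mathrm H(c+p)}{\mathrm H(c)\,\mathrm H(p)}\;\frac{\mathrm H(\alpha+p)}{\mathrm H(\alpha+c+p)}\\ &\times\frac{\mathrm H(\beta+z)\,\mathrm H(\alpha+c+z)}{\mathrm H(u+z)\,\mathrm H(d+z)}\;\frac{\mathrm H(u)\,\mathrm H(d)}{\mathrm H(\alpha)\,\mathrm H(\beta)} .\end{aligned} \tag{9}$$

*Proof.* Only the first fraction in (2) depends on the splitting $(U,D)$. Divide (2) by its special case (8), and use $\Delta(B)=\mathrm H(\beta)$ together with
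$$\Delta(A\cup C)=\mathrm H(\alpha)\mathrm H(c)\prod_{i=0}^{\alpha-1}\frac{(p+c+i)!}{(p+i)!}=\frac{\mathrm H(\alpha)\,\mathrm H(c)\,\mathrm H(p)\,\mathrm H(\alpha+c+p)}{\mathrm H(\alpha+p)\,\mathrm H(c+p)}. \tag{10}$$
This gives (9). ∎

To see that (9) is Lai's statement, read off the runs of $U$ and $D$. For the $R$-families,
$$\begin{aligned}s(U)&=s(a_0,a_1,\dots,a_m,\ g,\ c_1,\dots,c_{r-1},\ c_r+g'+b_n,\ b_{n-1},\dots,b_1),\\ s(D)&=s(a_1,\dots,a_{m-1},\ a_m+g+c_1,\ c_2,\dots,c_r,\ g',\ b_n,\dots,b_1,b_0),\\ u&=\lambda-o_a+o_b+o_c,\qquad d=\lambda'+o_a-o_b+e_c .\end{aligned}$$
For the $Q$-families,
$$\begin{aligned}s(U)&=s(a_1,\dots,a_{m-1},\ a_m+g,\ c_1,\dots,c_{r-1},\ c_r+g'+b_n,\ b_{n-1},\dots,b_1),\\ s(D)&=s(a_0,a_1,\dots,a_m,\ g+c_1,\ c_2,\dots,c_r,\ g',\ b_n,\dots,b_1,b_0),\\ u&=o_a+o_b+o_c,\qquad d=a_0+b_0+e_a+e_b+e_c .\end{aligned}$$
Note that $h-a=y_0+b-\min(a,b)$ and $h-b=y_0+a-\min(a,b)$. Inserting the rows of the table into (9) now gives Theorems 2.2–2.9 of [9], factor by factor.

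## Appendix. The published formula for the cored hexagon

Extend $\mathrm H$ to half-integers as in [4], so that $\mathrm H(\nu+1)=\Gamma(\nu+1)\mathrm H(\nu)$. Put
$$K_\nu(n)=\mathrm H(\nu+\lfloor n/2\rfloor)\,\mathrm H(\nu+\lceil n/2\rceil),\qquad \varphi(n)=\frac{\mathrm H(c+n)}{\mathrm H(n)},$$
$$E_-(n)=\frac{\mathrm H(c+n)K_0(n)}{K_{c/2}(n)},\qquad E_+(n)=\frac{\mathrm H(c+n)K_c(n)}{K_{c/2}(n)}=E_-(n)\,\varphi(\lfloor n/2\rfloor)\,\varphi(\lceil n/2\rceil).$$

For $n\ge1$, the quotient $K_\nu(n+1)K_\nu(n-1)/K_\nu(n)^2$ equals $\nu+n/2$ if $n$ is even, and $1$ if $n$ is odd. Hence $E_\pm(n+1)E_\pm(n-1)/E_\pm(n)^2=[n]_\pm$. The last double product in (2) therefore telescopes to
$$\frac{E_+(x+y+z)\,E_+(y)}{E_+(x+y)\,E_+(y+z)}\cdot\frac{E_-(x)\,E_-(z)}{E_-(x+z)\,E_-(0)} .$$

Let $y\equiv z\pmod 2$, so that $\alpha=\beta=(y-z)/2$, and take $U=A\cup C$, $D=B$. By (10), the only other dependence on $x$ in (2) is the factor $\varphi(\lfloor\frac{x+y}2\rfloor)/\varphi(\lfloor\frac{x+z}2\rfloor)$.

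At $x=0$, the sum in (3) has one term. In it, $U\cup S$ is a single run, while $D\cup S$ consists of runs of lengths $\lfloor z/2\rfloor$ and $\lceil y/2\rceil$ separated by a gap of length $c$. The computation (10) gives
$$\mathrm M(C_{0,y,z}(c))=\frac{\mathrm H(c)\,\varphi(\frac{y+z}2)}{\varphi(\lfloor z/2\rfloor)\,\varphi(\lceil y/2\rceil)} .$$
Combining these facts with $E_-(0)=\mathrm H(c)/\mathrm H(c/2)^2$, we obtain
$$\mathrm M(C_{x,y,z}(c))=\mathrm H(\tfrac c2)^2\,\frac{E_-(x)E_-(y)E_-(z)\,E_+(x+y+z)}{E_+(x+y)\,E_+(y+z)\,E_+(x+z)}\;\varphi\big(\lfloor\tfrac{x+y}2\rfloor\big)\,\varphi\big(\tfrac{y+z}2\big)\,\varphi\big(\lceil\tfrac{x+z}2\rceil\big).$$

The choice $U=C\cup B$, $D=A$ gives $C_{x,z,y}(c)$, and the same calculation applies with floors and ceilings exchanged. So the formula also holds without the assumption $y\ge z$. Written out in hyperfactorials, it is [4, Theorems 1 and 2], quoted as Theorem 2.1 in [9].
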